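\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mass}[1]{{\mathbb E}^{1,2}_{#1}}
\def\RR{\mathbb R}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\F{\mathcal F}
\def\V{\mathcal V}
\def\C{\mathcal C}
\def\dd{\mathrm d}
\def\g{\mathbf g}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\Ric{\mathrm{Ric}}
\def\hS{\widehat S}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dive}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}{Remark}

\title{Cauchy-compact flat spacetimes with massive particles and extreme BTZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
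We consider Cauchy-maximal, Cauchy-compact flat 3-dimensional spacetimes with singular lines of angles $\theta_1,\dots,\theta_s\in[0,2\pi)$ and negative singular Euler characteristic. The angle $0$ stands for an extreme BTZ line. We determine the angles for which Mess Theorem holds with no convexity assumption: all such spacetimes contain a strictly convex Cauchy-surface, umbilic near the singular lines, if and only if $\theta_i+\theta_j\leq 2\pi$ for all $i\neq j$. Up to time reversal, they are then parametrized by the tangent bundle of Teichm\"uller space. This extends a Theorem of Brunswic, in which all angles vanish, and proves a conjecture of Bonsante and Seppi, in which they lie in $(0,\pi)$. The convex surface is obtained by mean curvature flow.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Context and main result}

\subsubsection*{Singular flat spacetimes}

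We use the framework of Brunswic \cite{Bru}. Let $\mass{}$ be Minkowski space, of signature $(-,+,+)$. For $0<\alpha<2\pi$, let $C_\alpha$ be the Euclidean cone of angle $\alpha$. In cylindrical coordinates $(\tau,r,\varphi)$ of $\RR^3$, the singular models are
$$\mass\alpha=\RR\times C_\alpha:\ -\dd\tau^2+\dd r^2+\Big(\frac{\alpha r}{2\pi}\Big)^2\dd\varphi^2,\qquad
\mass0:\ -2\dd\tau\dd r+\dd r^2+r^2\dd\varphi^2 .$$
The axis $\{r=0\}$ is a \emph{particle} if $\alpha>0$ and an \emph{extreme BTZ line} if $\alpha=0$. Its \emph{mass} is $2\pi-\alpha$. A $\mass{\geq0}$-manifold $M$ is an oriented and time-oriented 3-manifold locally modeled on these spaces. We write $M^*$ for the complement of its BTZ lines.

Fix a closed oriented surface $\Sigma$ of genus $g$ with marked points $p_1,\dots,p_s$, whose complement is $\Sigma^*$. Throughout, $\theta\in[0,2\pi)^s$ satisfies
$$\chi_\theta:=2-2g-s+\frac1{2\pi}\sum_i\theta_i<0,$$
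and $m_i:=2\pi-\theta_i$. Let $\M_{g,\theta}$ be the set of isomorphism classes of marked, globally hyperbolic, Cauchy-compact and Cauchy-maximal $\mass{\geq0}$-manifolds with $s$ singular lines of angles $\theta_1,\dots,\theta_s$. A marking is an isotopy class of orientation preserving homeomorphisms from $\Sigma$ to a Cauchy-surface which send $p_i$ to the $i$-th line. The Teichm\"uller space of $\Sigma^*$ is $\T_{g,s}$.

\subsubsection*{Convexity}

The shape operator of a spacelike surface with future unit normal $N$ is $B=\nabla N$. A \emph{cap} of radius $R>0$ is the part $\{r\leq r_0\}$ of a hyperboloid centered on the singular axis:
$$\tau=\tau_0+\sqrt{R^2+r^2}\ \text{ in }\mass\alpha,\qquad \tau=\tau_0+\frac{R^2+r^2}{2r},\ r>0,\ \text{ in }\mass0 .$$
On a cap $B=\Id/R$, and the induced metric has a cone point or a cusp.

\begin{defi}[Convex manifold]
A spacelike Cauchy-surface of $M^*$ is standard if it is the union of a compact regular part and of one cap around each singular line, and if it is smooth with $B>0$ off the particles. We say that $M$ is future-convex if it has a standard surface. It is past-convex if it has no BTZ line and becomes future-convex when its orientation and time-orientation are reversed. In both cases $M$ is called convex.
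\end{defi}

We denote by $\M^\pm_{g,\theta}$ the sets of future-convex and past-convex manifolds. When there is no BTZ line, a standard surface is bounded and uniformly convex in the sense of \cite{BS}.

\subsubsection*{Main result and generalizations of Mess Theorem}

For $s=0$, Mess \cite{Mes} identified $\M_{g,\theta}$, up to time reversal, with $T\T_{g,0}$. Bonsante \cite{Bon} and Barbot \cite{Bar} treated higher dimensions and complete Cauchy-surfaces. With singular lines, the closest results are the following.
\begin{itemize}
\item Brunswic \cite[Theorem 1]{Bru} identified $\M_{g,\theta}$ with $T\T_{g,s}$ for $\theta=(0,\dots,0)$. In \cite{Bru2} he allowed particles and BTZ lines together, for radiant spacetimes.
\item For $\theta\in(0,2\pi)^s$, Bonsante and Seppi \cite{BS} parametrized by $T\T_{g,s}$ the manifolds which are \emph{assumed} to contain a uniformly convex Cauchy-surface. They built manifolds with no such surface and with an angle larger than $\pi$; see also \cite{BG}. In their introduction, they conjectured that the assumption always holds when the angles are less than $\pi$.
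\end{itemize}
We find the exact range of angles for which convexity is automatic.

\begin{theo}\label{theo:main}
Let $\theta\in[0,2\pi)^s$ with $\chi_\theta<0$. Every element of $\M_{g,\theta}$ is convex if and only if
\begin{equation}\label{eq:star}
\theta_i+\theta_j\leq2\pi\quad\text{for all } i\neq j.\tag{$*$}
\end{equation}
In that case $\M_{g,\theta}$ is in canonical bijection with $T\T_{g,s}$ if some $\theta_i$ vanishes, and with two copies of $T\T_{g,s}$, exchanged by time reversal, otherwise.
\end{theo}

Condition \eqref{eq:star} holds on $[0,\pi]^s$, so both Brunswic's Theorem and the conjecture of Bonsante and Seppi are special cases. It also allows one angle larger than $\pi$. The same condition is known to prevent the cone points of a hyperbolic surface from merging, see \cite{AN}.

\subsubsection*{Strategy of the proof}

Two intermediate results hold for all $\theta\in[0,2\pi)^s$ with $\chi_\theta<0$. The first is proved in section \ref{sec:convex}, by adapting the support function method of \cite{BS} to BTZ lines.

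\begin{theo}\label{theo:param}
There is a canonical bijection $\M^+_{g,\theta}\to T\T_{g,s}$.
\end{theo}

The second locates the obstruction to convexity, and is the heart of the paper.

\begin{defi}[Cluster]
A cluster of $M\in\M_{g,\theta}$ is a closed disc of $\Sigma$, with boundary in $\Sigma^*$, which contains at least two marked points, whose marked points have total mass less than $2\pi$, and whose boundary has elliptic linear holonomy.
\end{defi}

\begin{theo}\label{theo:cluster}
An element of $\M_{g,\theta}$ with no cluster is convex.
\end{theo}

In section \ref{sec:flow} we spread the mass of each particle over a thin tube and move a Cauchy-surface by mean curvature flow. This flow was studied in cosmological spacetimes by Ecker and Huisken \cite{EH}, and for cocompact hypersurfaces which are already convex in \cite{ACFM}. After rescaling, the moving surfaces have curvature bounded below and do not collapse. In section \ref{sec:long} we deduce that the tubes stay apart if there is no cluster. The flow then exists for all time and becomes nearly umbilic, and a surgery yields a standard surface. Section \ref{sec:example} shows that \eqref{eq:star} is necessary, by the construction of \cite{BS}.

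\subsection{Preliminaries}

We use the following facts from \cite{Bru}. In the last two, $M\in\M_{g,\theta}$.
\begin{enumerate}[(P1)]
\item A globally hyperbolic $\mass{\geq0}$-manifold has smooth spacelike Cauchy-surfaces. It has a unique Cauchy-maximal extension, into which all its Cauchy-extensions embed \cite[\S1.3]{Bru}.
\item $M^*$ is globally hyperbolic and Cauchy-maximal. It determines $M$, which is its maximal BTZ-extension \cite[\S2.3 and Theorem 2]{Bru}.
\item Each point $o$ of a BTZ line is the vertex of a \emph{spear}, that is, of an embedded copy of $J^+(o)\cap\{r\leq r_0\}\subset\mass0$. A spacelike Cauchy-surface of $M$ can be turned into one of $M^*$ by replacing arbitrarily small discs around the BTZ lines with complete spacelike graphs in spears \cite[\S2.1 and \S2.3]{Bru}.
\end{enumerate}

A \emph{graph over $\{r\leq r_0\}$} is a piecewise smooth spacelike surface $\tau=u(r,\varphi)$ of a model space. For $\alpha>0$ we require $\sup|\nabla u|<1$. For $\alpha=0$ the axis is left out, the spacelike condition reads
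\begin{equation}\label{eq:spacelike}
1-2\partial_ru-(r^{-1}\partial_\varphi u)^2>0,
\end{equation}
and we require $u\to+\infty$ as $r\to0$. The latter holds whenever the surface is complete \cite[\S2.1]{Bru}. A subset of $M^*$ is called a graph if it is one in a chart defined around it. For $\alpha=0$, this chart must agree with a spear for small $r$.

\begin{lem}\label{lem:surgery}
Let $S$ be a spacelike Cauchy-surface of $M^*$ containing the graph of $u$ over $\{r\leq r_0\}$. Let $u'$ define another graph in the model, with $u'=u$ near $r=r_0$. Replacing the first graph by the second gives a Cauchy-surface $S'$ of $M^*$.
\end{lem}

\begin{proof}
Let $L$ be the closed region of the model between the two graphs. For $p\in L$, the sets $J^\pm(p)\cap L$ are compact. For $\alpha=0$, this is because $u,u'\to+\infty$ and neither $r$ nor $\tau$ decreases along future causal curves. An inextendible causal curve which meets $L$ thus leaves it in both directions, and crosses both graphs.

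Glue a neighborhood of $L$ to a thin neighborhood of the rest of $S$. In this manifold $S$ and $S'$ are spacelike and separating, hence acausal, and they meet the same inextendible causal curves. Their common Cauchy development is a Cauchy-extension of a neighborhood of $S$. It embeds in $M^*$ by (P1) and (P2). If $\alpha=0$, the embedding agrees with the spear for small $r$, by analytic continuation.
\end{proof}

\begin{cor}\label{cor:realize}
Let $M'$ be a globally hyperbolic manifold with particles. Assume it has a spacelike Cauchy-surface made of a compact set and of finitely many ends, each having a neighborhood isomorphic to that of a cap of $\mass0$. Then $M'$ Cauchy-embeds in $M^*$ for a unique Cauchy-compact and Cauchy-maximal $M$, and these ends are caps of $M^*$.
\end{cor}

\begin{proof}
In the model, replace the far part of each cap by a spacelike disc crossing the axis. Thicken the resulting compact surface and let $M$ be the Cauchy-maximal extension. By (P3) and Lemma \ref{lem:surgery}, the original surface is a Cauchy-surface of $M^*$. We conclude by (P1) and (P2).
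\end{proof}

\begin{lem}\label{lem:initial}
For every $M\in\M_{g,\theta}$, the manifold $M^*$ has a smooth complete spacelike Cauchy-surface $S_0$ on which $\tau$ is constant near each particle, and whose ends are caps.
\end{lem}

\begin{proof}
Near each singular line, a smooth spacelike Cauchy-surface of $M$ is given by $\tau=u(r,\varphi)$, $r\leq r_0$. By (P3) and Lemma \ref{lem:surgery} we may modify $u$ as follows.

At a particle, use $u(k(r),\varphi)$, where $k=0$ near $0$, $k=r$ near $r_0$, $k\leq r$ and $0\leq k'\leq1+\eta$ with $\eta$ small.

At a BTZ line, use $\beta(r)u+k(r)$. Here $\beta=0$ near $0$ and $\beta=1$ for $r\geq r_0/2$. The function $k$ is non-increasing, vanishes near $r_0$, and equals $(R^2+r^2)/2r$ on $(0,r_0/2]$. Inequality \eqref{eq:spacelike} holds for large $R$.
\end{proof}

\section{The deformation space of convex manifolds}\label{sec:convex}

\subsection{Admissible representations and tangent vectors}

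Each $X\in\T_{g,s}$ carries a unique conformal hyperbolic metric $h$ with angle $\theta_i$ at $p_i$, the angle $0$ meaning a cusp \cite{Hei,HT}. Let $\nu:\widetilde{\Sigma^*}\to\mathbb H^2\subset\mass{}$ be its developing map and $\rho_L$ its holonomy. An affine representation with linear part $\rho_L$ is \emph{admissible} if each peripheral element has a fixed point.

Let $\F$ be the direct image on $\Sigma$ of the local system defined by $\rho_L$ on $\Sigma^*$. Its stalk at $p_i$ is the line fixed by the peripheral holonomy. The space $H^1(\Sigma,\F)$ is the set of admissible representations up to conjugation by translations. The cross product $q\mapsto q\times\nu$ identifies $\F$ with the sheaf of Killing fields of $h$. These are holomorphic and vanish at the marked points, so they are sections of $\Theta:=\mathcal O(TX)(-\sum p_i)$.

\begin{lem}\label{lem:tangent}
The centralizer of $\rho_L$ in $\mathrm{SO}_0(1,2)$ is trivial, and the map $H^1(\Sigma,\F)\to H^1(X,\Theta)=T_X\T_{g,s}$ is an isomorphism.
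\end{lem}

\begin{proof}
A bounded solution of $\Delta_hw=2w$ on $\Sigma^*$, even if defined only up to sign, vanishes. Indeed $w^2$ is bounded and subharmonic, hence constant, and $\Delta_h w^2\geq4w^2$.

If $\rho_L$ preserves a vector $q$ up to sign, this applies to $w=\langle q,\nu\rangle$. This function is bounded in each cusp, where $q$ must lie on the fixed null line. So $q=0$. Hence the centralizer is trivial and $H^0(\Sigma,\F)=0$. By duality $H^2(\Sigma,\F)=0$. The Euler characteristic of $\F$ is $3(2-2g-s)+s$, so $\dim H^1(\Sigma,\F)=6g-6+2s$.

It remains to prove injectivity. Let $Y_a$ be local sections of $\Theta$ whose differences are Killing. Then $\mathcal L_{Y_a}h=2wh$ for a globally defined $w$, and the linearized curvature equation is $\Delta_hw=2w$. In a rotationally symmetric coordinate at $p_i$, we have $h=e^{2u}|\dd z|^2$ with $z\partial_zu$ bounded. Thus $w=\mathrm{Re}(Y_a'+2Y_a\partial_zu)$ is bounded. Therefore $w=0$ and the $Y_a$ are Killing.
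\end{proof}

\subsection{Proof of Theorem \ref{theo:param}}

Let $S$ be a standard surface of $M$. Its Gauss map develops a hyperbolic metric $h$ with angles $\theta$, which defines a point $X\in\T_{g,s}$. The holonomy $\rho$ of $M$ is admissible. By Lemma \ref{lem:tangent}, $(X,[\rho])$ is a point of $T\T_{g,s}$.

Put $b=B^{-1}$. For small $\eta$, the metric
\begin{equation}\label{eq:future}
-\dd\lambda^2+h\big((b+\lambda)\,\cdot\,,(b+\lambda)\,\cdot\,\big)\quad\text{on }S\times(-\eta,+\infty)
\end{equation}
is globally hyperbolic, so it embeds in $M^*$. The image contains $J^+(S)$: a future causal curve starting on $S$ can only leave it with $\lambda\to+\infty$, whereas the Lorentzian distance to $S$ is finite. The level sets of $\lambda$ are standard; we call them \emph{parallel} to $S$.

\medskip\noindent\underline{Step 1: $(X,[\rho])$ depends only on $M$.}

Let $S'$ be another standard surface, with data $X',h',\lambda'$. Near a BTZ line, the proper times $T,T'$ from two points of the axis satisfy $T^2-T'^2=\mathrm{const}\cdot r$. Since $\nabla r$ is null, the hyperbolic angle $\omega$ between their gradients satisfies $\cosh\omega=(T^2+T'^2)/2TT'$. After replacing $S'$ by a parallel surface, we may thus assume $S'\subset I^+(S)$. Moreover $\lambda$ and the angle $\omega$ between $\partial_\lambda$ and $\partial_{\lambda'}$ are bounded on $S'$.

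Choose $C$ with $b\leq C$. The principal curvatures of the level sets of $\lambda$ are at least $1/(\lambda+C)$. Along a geodesic normal to $S'$ we therefore have
$$\frac{\dd\lambda}{\dd\lambda'}=\cosh\omega,\qquad\frac{\dd\cosh\omega}{\dd\lambda'}\leq-\frac{\sinh^2\omega}{\lambda+C}.$$
So $(\lambda+C)\sinh\omega$ does not increase, and $\omega\to0$ uniformly as $\lambda'\to\infty$.

Follow the normals of $S'$ for a time $\lambda'$, then go back to $S$ along the normals of $S$. This is a homeomorphism $X'\to X$ which respects the markings. By \eqref{eq:future} its dilatation is at most $(1+o(1))\sup\cosh\omega$, which tends to $1$. Hence $X=X'$ in $\T_{g,s}$. The two classes in $H^1(\Sigma,\F)$ agree, since both come from the holonomy of $M$ and the centralizer of $\rho_L$ is trivial.

\medskip\noindent\underline{Step 2: surjectivity.}

Fix $X$ and an admissible $\rho$ with translation part $(t_\gamma)$. Call \emph{support function} a smooth $\phi$ on $\widetilde{\Sigma^*}$ such that:
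\begin{itemize}
\item $\phi(\gamma x)=\phi(x)-\langle t_\gamma,\nu(\gamma x)\rangle$;
\item $\phi=R_i-\langle o_i,\nu\rangle$ near $p_i$, with $o_i$ fixed by the peripheral holonomy;
\item $b:=\phi\,\Id-\Hess_h\phi$ is positive definite.
\end{itemize}
A partition of unity gives a function with the first two properties and all $R_i=0$. Adding a large constant gives the third.

The map $f=\phi\nu-\nabla\phi$ is $\rho$-equivariant and $\dd f=\dd\nu\circ b$. It is thus a spacelike immersion with Gauss map $\nu$ and shape operator $b^{-1}$. Near $p_i$ it is the cap $o_i+R_i\nu$. By Corollary \ref{cor:realize}, it is a standard surface of a unique $M_\phi\in\M^+_{g,\theta}$, with parameters $(X,[\rho])$.

\medskip\noindent\underline{Step 3: injectivity.}

Every standard surface with these parameters arises in this way, from $\phi=-\langle f,\nu\rangle$. Support functions form a convex set, so it suffices to show that $M_\phi$ is locally constant along segments. Let $\phi'$ be close to $\phi$ on a segment. Over a compact part of $\Sigma^*$, the map $f'$ is $C^1$-close to $f$ and has the same equivariance. It thus defines a surface of $M_\phi^*$. Patch this surface to the caps of $f$ by a cut-off function to obtain a Cauchy-surface, then put in the caps of $f'$ by Lemma \ref{lem:surgery}. This gives $M_{\phi'}=M_\phi$. \qed

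\section{Mean curvature flow of a Cauchy-surface}\label{sec:flow}

Fix $M\in\M_{g,\theta}$ and $S_0$ as in Lemma \ref{lem:initial}. We write $H=\mathrm{tr}B$, $B^\circ=B-\frac H2\Id$ and $|B|^2=\mathrm{tr}B^2$. Rescale $M$ so that $|B|\leq1/2$ on $S_0$. Let $0<\eps\leq1$ be so small that $\tau$ is constant on disjoint discs $\{r\leq2\eps\}$ of $S_0$ around the particles.

\subsection{Thickening the particles}

The metric of $C_{\theta_i}$ is $e^{2w}|\dd z|^2$ with $w=-\frac{m_i}{2\pi}\log|z|$. Replace $w$ by $\zeta(w)$, where $\zeta$ is smooth, concave, non-decreasing, constant near $+\infty$, and such that $\zeta(w)=w$ for $r\geq\eps/2$. We obtain a smooth metric, \emph{smaller} than the cone metric, whose curvature $\kappa\geq0$ has integral $m_i$. Its product with $(\RR,-\dd\tau^2)$ is the \emph{thickened model}. We keep the coordinate $r$ of the cone. The vector field $Z=\partial_\tau$ is parallel.

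Call \emph{threads} the maximal geodesics of $M^*$ normal to $S_0$ at the points of the discs $\{r\leq\eps\}$. The particles are threads, and a thread which runs into a particle ends there. A union of open causally convex sets containing a common Cauchy-surface is causally convex. There is thus a largest open causally convex neighborhood $O$ of $S_0$ in which no two threads meet.

The threads are inextendible in $O$. They fill disjoint \emph{tubes}, with coordinates $(\tau,r,\varphi)$, $r\leq\eps$. These tubes are properly embedded in $O$, because the causal segments joining $S_0$ to a compact subset of $O$ stay in a compact subset of $O$. Thickening the metric in the tubes gives a smooth Lorentzian metric $\g$ on $O$, with wider light cones. Let $W$ be the Cauchy development of $S_0$ in $(O,\g)$. Every Cauchy-surface of $W$ is a Cauchy-surface of $M^*$.

A smooth spacelike Cauchy-surface of $W$ meets each tube in a graph over $\{r\leq\eps\}$, which we call a \emph{body}. The projection of a graph to its base does not shorten curves. So a body lies within distance $\eps$ of its \emph{center} $r=0$. Put $v=-\langle Z,N\rangle\geq1$, and $\kappa=0$ outside the tubes. The Gauss curvature $K$ of the surface and the Ricci tensor of $\g$ satisfy
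\begin{equation}\label{eq:gauss}
K=\kappa v^2-\det B,\qquad\Ric(N,N)=\kappa(v^2-1),\qquad\int_{i\text{-th body}}\kappa v^2\,\dd A\geq m_i .
\end{equation}
The last inequality holds because $v\,\dd A$ is the area element of the base. The curvature operator in the Jacobi equation of any timelike geodesic of $W$ is non-negative.

Cauchy-maximality is used through the next Lemma.

\begin{lem}\label{lem:collar}
Let $S$ be a smooth complete spacelike Cauchy-surface of $W$ with $|B|\leq C$. Assume that its bodies lie in disjoint graphs over $\{r\leq2\eps\}$ in the thickened models, on which $v\leq C$. Then the normal exponential map embeds $S\times(-\eta,\eta)$ in $W$, where $\eta>0$ depends only on $C$ and on the thickened models.
\end{lem}

\begin{proof}
We first define a metric on the abstract manifold $\V=S\times(-\eta,\eta)$. Over each graph, pull back the thickened model by its normal exponential map. For $\eta$ as in the statement, this map is an embedding, and only normals issued from $\{r<3\eps/2\}$ reach $\{r\leq\eps\}$. Elsewhere, use the flat metric $-\dd\lambda^2+\g_{|S}((1+\lambda B)\cdot,(1+\lambda B)\cdot)$. The two definitions agree on the overlap. The slices are uniformly bilipschitz to $S$, so $S$ is a Cauchy-surface of $\V$.

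Undoing the thickening narrows the light cones. It thus gives a manifold with particles $\V'$ of which $S$ is still a Cauchy-surface, and which has the same germ along $S$ as $M^*$. By (P1) and (P2), $\V'$ embeds in $M^*$ as a causally convex open set. The threads meet $\V'$ along vertical segments of the models, which are disjoint. By maximality of $O$ we get $\V'\subset O$, and $\g$ restricts to the metric of $\V$. An inextendible $\g$-causal curve which meets $\V$ meets $S$, hence $S_0$. So $\V\subset W$.
\end{proof}

\subsection{The flow and its first estimates}

Consider solutions $F_t:S_0\to W$ of
$$\partial_tF=HN,\qquad F_0=\text{inclusion},$$
such that the $S_t=F_t(S_0)$ are complete spacelike Cauchy-surfaces, and $B$ and its covariant derivatives are bounded on compact time intervals.

For small normal graphs in the collar of Lemma \ref{lem:collar}, this is a quasilinear uniformly parabolic equation. Schauder theory applies uniformly in the local coverings given by the exponential map, so the cusps cause no difficulty. There is thus a unique solution, for a time which depends only on the width of the collar and on bounds for $v$, $B$ and the derivatives of $B$. Small graphs in the collar are Cauchy-surfaces. Let $[0,t_*)$ be the maximal interval of existence.

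We have $\partial_t\dd A=H^2\dd A$ and the evolution equations \cite{EH}
\begin{align}
(\partial_t-\Delta)H&=-\big(|B|^2+\Ric(N,N)\big)H,\label{eq:H}\\
(\partial_t-\Delta)|B|^2&=-2|\nabla B|^2-2|B|^4\qquad\text{outside the tubes}.\label{eq:B}
\end{align}
The surfaces are complete, with finite area and bounded curvature. Hence the maximum principle, integration by parts and the Gauss--Bonnet formula all apply.

Let $\hS_t$ denote $S_t$ after all lengths in $W$ are divided by $\sqrt{1+t}$. The constants
$$a:=-8\pi\chi_\theta>0,\qquad\Lambda:=\int_{S_0}H^2$$
do not depend on $\eps$.

\begin{lem}\label{lem:basic}
On $\hS_t$ we have $|H|\leq1$, $K\geq\kappa v^2-1$, $\int H^2\geq a$ and $\int|B|^2\leq\Lambda$. Moreover
\begin{equation}\label{eq:dissip}
\int_0^{t_*}\mathcal E(t)\frac{\dd t}{1+t}\leq\frac\Lambda2,\qquad\text{where }\ \mathcal E(t):=\int_{\hS_t}|\nabla H|^2+H^2|B^\circ|^2 .
\end{equation}
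A timelike curve of $W$ between $S_0$ and $S_t$ has length at most $2\sqrt{1+t}-2$.
\end{lem}

\begin{proof}
By \eqref{eq:H}, $(\partial_t-\Delta)H^2\leq-H^4$. So $H^2\leq1/(1+t)$ on $S_t$. The bound on $K$ follows from $\det B\leq H^2/4$. By \eqref{eq:gauss} and Gauss--Bonnet,
$$\int\det B\geq\sum_{\theta_i>0}m_i-2\pi\chi(S_0)=-2\pi\chi_\theta>0 .$$
Hence $\int H^2\geq a$ and $\int|B|^2=\int(H^2-2\det B)\leq\int H^2$. Equation \eqref{eq:H} also gives
$$\frac{\dd}{\dd t}\int_{S_t}H^2=-2\int_{S_t}|\nabla H|^2+H^2\big(|B^\circ|^2+\Ric(N,N)\big),$$
whence $\int H^2\leq\Lambda$ and \eqref{eq:dissip}.

Finally, an inextendible timelike curve $c$ parametrized by proper time meets $S_t$ at a single point $c(\lambda(t))$. We have $|\lambda'|=|H|/|\langle\dot c,N\rangle|\leq(1+t)^{-1/2}$.
\end{proof}

\subsection{A Lipschitz parametrization of the moving surface}

The next statement will prevent $\hS_t$ from collapsing. Its proof is a Lorentzian version of Sharafutdinov's gradient flow argument \cite{Sha}.

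\begin{prop}\label{prop:lip}
For each $t<t_*$ there is a $3$-Lipschitz homeomorphism $\Phi_t:S_0\to\hS_t$.
\end{prop}

\begin{proof}
Let $\sigma$ be $1$ plus the signed Lorentzian distance from $S_0$ in $W$. We consider it on a small neighborhood of $J^+(S_0)$. It is continuous, and smooth near $S_0$.

Let $p\in I^+(S_0)$ and choose a longest geodesic from $S_0$ to $p$. Bend $S_0$ slightly toward the future around the foot of this geodesic, keeping $B\leq\Id$. The bent surface has no focal point up to $p$ included. Its normal distance gives a smooth function $\underline\sigma\leq\sigma$ near $p$, with equality at $p$. Since the curvature operator is non-negative, the Riccati equation gives $B'\leq-B^2$ along the geodesic. So the level set of $\underline\sigma$ has $B\leq\Id/\sigma$ at $p$.

Thus $f_0=-\sigma^3/3$ is touched from above at $p$ by a smooth function whose gradient is future timelike of length $\sigma^2$, and whose Hessian is at most
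$$\sigma\,\g^\perp-2\sigma\,\dd\underline\sigma^2,\qquad\text{where }\g=\g^\perp-\dd\underline\sigma^2 .$$
Locally, the vectors $\nabla\underline\sigma$ range in a compact set. Hence $f_0$ is locally semiconcave. For fixed $\eta\in(0,1)$ it satisfies almost everywhere, with a locally uniform margin,
\begin{equation}\label{eq:jets}
\nabla f\text{ is future timelike},\qquad|\nabla f|>\frac{\sigma^2}{1+\eta},\qquad\Hess f<(1+\eta)\,\sigma\g .
\end{equation}
These conditions on 2-jets are open and convex, and they persist when the Hessian decreases. They are therefore preserved by mollification in charts, and by patching with a regularized minimum. This is Richberg's technique, see \cite[Theorem 1.2 and Lemma 3.2]{HLP}. We obtain a smooth $f$ satisfying \eqref{eq:jets}. Its gradient $Y$ is a convex combination of the gradients of the local approximations. As $f_0$ is smooth near $S_0$, we can arrange that $Y$ makes an angle at most $\eta$ with the normal of $S_0$.

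Let $\Psi_\lambda$ be the flow of $Y$. Its orbits are inextendible timelike curves of $J^+(S_0)$, so they define a homeomorphism $\Phi$ from $S_0\cap J^-(S_t)$ to $S_t\cap J^+(S_0)$. Along an orbit, $\sigma$ grows at rate at least $|Y|$, and $\sigma\leq2\sqrt{1+t}$ until $S_t$ is reached. Hence
$$I:=\int(1+\eta)\,\sigma\,\dd\lambda\leq(1+\eta)^2\log\big(2\sqrt{1+t}\big).$$
For any vector $\xi$, the function $q=\g(\dd\Psi_\lambda\xi,\dd\Psi_\lambda\xi)$ satisfies $q'\leq2(1+\eta)\sigma q$. If $e$ is a unit vector tangent to $S_0$, then $\dd\Phi(e)=\dd\Psi_\lambda(e+cY)$ for some real $c$. Therefore
$$|\dd\Phi(e)|^2\leq \exp(2I)\,\max_c\g(e+cY,e+cY)\leq \exp(2I)\cosh^2\eta .$$
This is at most $9(1+t)$ if $\eta$ is small enough, depending on $t$.

The time-reversed construction defines $\Phi$ on $S_0\cap J^+(S_t)$. Both maps are the identity on $S_0\cap S_t$, and together they form $\Phi_t$.
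\end{proof}

The map $\Phi_t$ is also $3$-Lipschitz for the original metric of $S_0$, which is larger and does not depend on $\eps$.

\section{Long time behavior in the absence of clusters}\label{sec:long}

In sections \ref{sec:intrinsic} and \ref{sec:separation}, all measurements are made on $\hS_t$. All constants there depend on $M$ and $S_0$, but \emph{not on $\eps$ or $t$}.

\subsection{Intrinsic geometry of the rescaled surfaces}\label{sec:intrinsic}

Put $\mu=(K+1)\dd A$. This measure is non-negative and gives mass at least $m_i$ to the $i$-th body. Let $D_\varrho=D(y,\varrho)$ be a metric ball and $\ell(\varrho)$ the length of its boundary. We use two classical results on smooth surfaces.

The first is due to Fiala and Hartman, see \cite{Har}, \cite[\S4.4]{SST} and \cite[\S2]{BC}. Assume $D_R$ is relatively compact and not dense. For almost every $\varrho<R$, the boundary of $D_\varrho$ is a finite disjoint union of piecewise smooth Jordan curves. Moreover, for almost every such $R$,
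$$\ell(R)\leq\int_0^R\Big(2\pi\chi(D_\varrho)-\int_{D_\varrho}K\Big)\dd\varrho .$$
Since $K\geq-1$, we have $\ell(\varrho)\leq2\pi\sinh\varrho$, and therefore
\begin{equation}\label{eq:FH}
\ell(R)\leq\int_0^R\big(2\pi\chi(D_\varrho)-\mu(D_\varrho)\big)\dd\varrho+2\pi(\sinh R-R).
\end{equation}
The second is Huber's inequality \cite{Hub}: a Jordan domain of area $A$ and perimeter $L$ satisfies $L^2\geq2\big(2\pi-\int K^+\big)A$.

\begin{lem}\label{lem:disc}
For all $c,\varrho_1>0$ there is $\varrho_0>0$ with the following property. If $\Area D(y,1)\geq c$, then some ball $D(y,\varrho)$ with $\varrho_0\leq\varrho\leq\varrho_1$ is a disc of $\mu$-measure at most $2\pi-c/4$.
\end{lem}

\begin{proof}
By the Bishop--Gromov inequality, $\ell(\varrho)/\sinh\varrho$ is non-increasing. So $\ell(R)\geq cR/2$ for $R$ small in terms of $c$. If the conclusion fails, the integrand of \eqref{eq:FH} is at most $c/4$ on $[\varrho_0,\varrho_1]$. For small $R\leq\varrho_1$ we get
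$$cR/2\leq2\pi\varrho_0+cR/4+2\pi(\sinh R-R).$$
This is false if first $R$, then $\varrho_0$, are chosen small enough.
\end{proof}

Fix $x_0\in S_0$ and put $x_t=\Phi_t(x_0)$. For small $l$, let $\C_l\subset S_0$ be the union of the horocycles of length at most $l$ in the cusps.

\begin{lem}\label{lem:noncollapse}
\begin{enumerate}[(i)]
\item The area of $\hS_t\setminus D(x_t,R)$ tends to $0$ uniformly as $R\to\infty$.
\item Unit balls centered in $D(x_t,R)$ have area at least $c(R)>0$.
\item For each $R$ there is $l>0$ such that $\Phi_t(\C_l)$ avoids $D(x_t,R)$.
\item There is $R_0$ such that all bodies lie in $D(x_t,R_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This set lies in the image of $S_0\setminus D(x_0,R/3)$, and $\Phi_t$ multiplies areas by at most $9$.

(ii) By Lemma \ref{lem:basic}, $\Area\hS_t\geq a$. Apply (i) and the Bishop--Gromov inequality.

(iii) For small $l$, the image of a horocycle of $\C_l$ cuts $\hS_t$ into a non-compact piece and a piece of area more than $a/2$. This curve has length at most $3l$. If it met $D(x_t,R)$ with $l$ small, then by (ii) and Lemma \ref{lem:disc} it would lie in a disc of area less than $a/2$. This is impossible.

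(iv) Fix $l_1$. The set $\Phi_t(S_0\setminus\C_{l_1})$ lies at bounded distance from $x_t$. By (iii), $\Phi_t(\C_l)$ is at distance more than $4$ from this set for small $l$. Suppose the center of the $i$-th body lies in $\Phi_t(\C_l)$. Lift it to the universal cover of the annulus of $\Phi_t(\C_{l_1})$ which contains it. There, the ball $D_2$ contains at least $1/(3l)$ disjoint lifts of the body. But \eqref{eq:FH} with $R=3$ gives $\mu(D_2)\leq2\pi\sinh3$. So $l\geq m_i/(6\pi\sinh3)$. For a fixed smaller $l$, all centers thus lie in $\Phi_t(S_0\setminus\C_l)$, at bounded distance from $x_t$.
\end{proof}

\subsection{Separation of the bodies}\label{sec:separation}

\begin{prop}\label{prop:graph}
Assume $M$ has no cluster. There are $\delta,V,\eps_0>0$ such that, for $\eps\leq\eps_0$ and $t<t_*$, the bodies of $\hS_t$ lie in pairwise disjoint graphs over $\{r\leq\delta\}$ in the rescaled thickened models, and $v\leq V$ on these graphs.
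\end{prop}

\begin{proof}
Let $y$ be the center of the $i$-th body. By Lemmas \ref{lem:disc} and \ref{lem:noncollapse}, there are constants $c,\varrho_0>0$ and a disc $U_0\supset D(y,\varrho_0)$ with
$$\mu(U_0)\leq2\pi-c,\qquad\Area U_0\leq m_i/2 .$$

\noindent\underline{Step 1: a loop which surrounds only this body.}

By the coarea formula and the Cauchy--Schwarz inequality,
$$\int_{3\delta}^{\varrho_0}\Big(\int_{\partial D(y,\varrho)}|B|\Big)^2\frac{\dd\varrho}{2\pi\sinh\varrho}\leq\Lambda .$$
The radii of the circles which meet a body form a set of measure at most $2s\eps$. Let $\eta>0$. If $\delta$ is small and $\eps\leq\eps_0:=\delta/10s$, some circle of radius $\varrho\in(3\delta,\varrho_0)$ therefore meets no body and has $\int|B|\leq\eta$. Its outer component in $U_0$ is a Jordan curve $\Gamma$. It bounds a disc $U$ with $D(y,3\delta)\subset U\subset U_0$.

The intrinsic parallel transport along $\Gamma$ is the rotation of angle $\int_UK\in[m_i/2,2\pi-c]$. The ambient connection differs from the intrinsic one by $B$. So the trace of the linear holonomy of $M$ along $\Gamma$ is $1+2\cos\int_UK+O(\eta)$. Fix $\eta$ so that this is less than $3$; the holonomy is then elliptic.

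The bodies contained in $U$ have total mass at most $\mu(U)<2\pi$. Since $M$ has no cluster, $U$ contains just one body. In particular, the centers of the bodies are at least $3\delta$ apart.

\medskip\noindent\underline{Step 2: $v$ is bounded on $U$.}

The holonomy of the flat annulus between the body and $\Gamma$ is the rotation of angle $\theta_i$ around $Z$. So $Z$ extends as a parallel field along $U$. This rotation moves $N\in\mathbb H^2$ by a distance $d$ with $\cosh d=1+(v^2-1)(1-\cos\theta_i)$. At the points of $\Gamma$ we have $d\leq\int_\Gamma|B|\leq\eta$. As $0<\theta_i<2\pi$, this bounds $v$ on $\Gamma$.

Let $Z^\top=Z-vN$. Then $|Z^\top|^2=v^2-1$, $\nabla Z^\top=-vB$ and $\nabla v=-BZ^\top$. Put $P=(H-B)Z^\top$. The Codazzi equation and the identity $B(H-B)=\det B$ give
$$\dive P=v\big(\Ric(N,N)-2\det B\big),\qquad\langle P,\nabla v\rangle=-(v^2-1)\det B .$$
Hence $\psi=\log(1+v)$ satisfies
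\begin{equation}\label{eq:psi}
\dive\Big(\nabla\psi+\frac{HZ^\top}{1+v}\Big)=\dive\frac P{1+v}=\frac{v\,\Ric(N,N)}{1+v}-\det B\geq-\frac14 ,
\end{equation}
and $|HZ^\top|\leq1+v$.

For a regular value $k>\max_\Gamma\psi$, let $A(k)$ and $L(k)$ be the area and the perimeter of $\{\psi>k\}\subset U$. After filling holes, Huber's inequality gives $L^2\geq2cA$. Since $A\leq\pi$, integration of \eqref{eq:psi} yields
$$\int_{\psi=k}|\nabla\psi|\leq L+A/4\leq CL .$$
By Cauchy--Schwarz, $-A'(k)\geq\int_{\psi=k}|\nabla\psi|^{-1}\geq L/C\geq\sqrt{2cA}/C$. So $\sqrt A$ decreases at a definite rate until it vanishes. This gives $v\leq V$ on $U$.

\medskip\noindent\underline{Step 3: $U$ contains a graph over $\{r\leq\delta\}$.}

Along $U$, the manifold $W$ splits locally as a product in the direction of $Z$. The metric of the base pulls back to $\g_{|U}+\langle Z,\cdot\rangle^2\geq\g_{|U}$. Undo the thickening. Then $U$ becomes a flat disc with a single cone point, of angle $\theta_i$, at distance at least $3\delta$ from $\Gamma$.

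The ball of radius $\delta$ around this point is a ball of $C_{\theta_i}$. Otherwise its first self-contact would produce a simple geodesic loop. This loop would bound a flat disc with a single corner, which Gauss--Bonnet excludes. A primitive $u$ of $-\langle Z,\cdot\rangle$ presents the ball as a graph $\tau=u$. It lies within distance $\delta$ of $y$ in $\hS_t$, so the graphs of distinct bodies are disjoint.
\end{proof}

\subsection{Long time existence}

From now on $M$ has no cluster. Decrease $\delta$ so that $\delta\leq1/2$ and $s\pi\delta^2\leq a/4$, then fix $\eps\leq\min(\eps_0,\delta/10)$. Constants may now depend on $\eps$.

\begin{prop}\label{prop:long}
We have $t_*=\infty$. For each $k$, the quantity $|\nabla^kB|$ is bounded independently of $t$ on the part of $\hS_t$ outside the graphs over $\{r<\delta/4\}$.
\end{prop}

\begin{proof}
Before rescaling, $S_t$ contains around each body the graph of a function $u(\cdot,t)$ over $\{r\leq\delta\sqrt{1+t}\}$. We take the chart which extends that of the tube. In the thickened model, $u$ solves
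$$\partial_tu=\Delta u+v^2\Hess u(\nabla u,\nabla u),\qquad v=(1-|\nabla u|^2)^{-1/2}\leq V,$$
where derivatives are taken in the base. This equation is uniformly parabolic. The interior H\"older estimate for the gradient \cite[Chapter XII]{Lie} and the Schauder estimates bound all higher derivatives, away from $t=0$. Near $t=0$, bounds hold by construction. We obtain:
\begin{itemize}
\item bounds for all $|\nabla^kB|$ over $\{r\leq\frac34\delta\sqrt{1+t}\}$, on each bounded time interval;
\item $|\nabla^kB|^2\leq C_k(1+t)^{-k-1}$ where $\frac14\delta\leq r/\sqrt{1+t}\leq\frac34\delta$, since the base is flat and the equation is scale invariant there.
\end{itemize}
Outside the graphs over $\{r<\frac12\delta\sqrt{1+t}\}$, equation \eqref{eq:B} holds, and the second item controls the boundary values. The maximum principle gives $|B|^2\leq C/(1+t)$. In this flat region we also have
$$(\partial_t-\Delta)|\nabla^kB|^2\leq-2|\nabla^{k+1}B|^2+C|\nabla^kB|\sum_{k_1+k_2+k_3=k}|\nabla^{k_1}B||\nabla^{k_2}B||\nabla^{k_3}B| .$$
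Put $Q_k=(1+t)^{k+1}|\nabla^kB|^2$. The maximum principle, applied to $Q_k+C'Q_{k-1}$ with $C'$ large, bounds $Q_k$ by induction.

If $t_*$ were finite, all these bounds would hold on the whole of $S_t$, uniformly for $t<t_*$. By Lemma \ref{lem:collar}, the flow could be continued from each $S_t$ for a time independent of $t$. Hence $t_*=\infty$.
\end{proof}

\begin{lem}\label{lem:ends}
Each end of $S_t$ has a neighborhood contained in a spear, and $r\to0^+$ at infinity in this end.
\end{lem}

\begin{proof}
Take a spear with vertex at $\tau=0$, and consider the timelike rays $r=c\tau$ issued from the vertex. They are past-inextendible in $M^*$, and their proper time is $T=r\sqrt{2/c-1}$. As $c\to0$, they stay in the spear until $T$ is arbitrarily large. They meet the cap of $S_0$ at bounded $T$. A tube meets the set of points at bounded Lorentzian distance from $S_0$ only along thread segments of bounded length. Along such a segment inside the spear, $r$ is affine, and the segments issued from the compact discs of $S_0$ stay away from $r=0$ on the compact bodies of the $S_{t'}$, $t'\leq t$. So for small $c$, the point where the ray meets $S_{t'}$ lies outside the bodies as long as it stays in the spear with $T$ bounded. The last computation in the proof of Lemma \ref{lem:basic} then applies to the ray, and shows that it meets $S_t$ at bounded $T$.

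At these points $r\to0$ as $c\to0$. They form a properly embedded half-open annulus, that is, a neighborhood of an end of $S_t$. All ends are obtained in this way, since there are as many ends as BTZ lines.
\end{proof}

\subsection{Proof of Theorem \ref{theo:cluster}}

By \eqref{eq:dissip} there are times $t_n\to\infty$ with $\mathcal E(t_n)\to0$. We write $\hS_n,\Phi_n,x_n$ for the corresponding objects and pass freely to subsequences. Let $\Omega_n(R)$ be $D(x_n,R)$ minus the graphs over $\{r<\delta/3\}$.

\medskip\noindent\underline{Step 1: the surfaces become umbilic.}

Fix $R$. Around the points of $\Omega_n(R)$, the derivatives of $B$ are bounded by Proposition \ref{prop:long}. Small balls have area bounded below, by Lemma \ref{lem:noncollapse}(ii) and Bishop--Gromov. So $\mathcal E(t_n)\to0$ implies that $\nabla H$ and $HB^\circ$ tend to $0$ uniformly on $\Omega_n(R)$.

Two points of $\Omega_n(R)$ are joined in $\Omega_n(R+1)$ by a path of bounded length, which goes around the removed discs. Hence $H$ tends to a constant $H_\infty$, uniformly on each $\Omega_n(R)$.

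The removed discs have total area at most $a/4$. Lemmas \ref{lem:basic} and \ref{lem:noncollapse}(i) then give $\int_{\Omega_n(R)}H^2\geq a/2$ for large $R$. The area of $\Omega_n(R)$ is bounded, so $H_\infty\neq0$. With $R_\infty=2/H_\infty$ we have $|R_\infty|\geq2$ and
\begin{equation}\label{eq:umbilic}
B\longrightarrow\Id/R_\infty\quad\text{uniformly on each }\Omega_n(R).
\end{equation}
By interpolation, the derivatives of $B$ tend to $0$.

\medskip\noindent\underline{Step 2: surgery at a particle.}

Up to additive constants, the graph functions $u_n$ converge smoothly on $\{\delta/3\leq r\leq2\delta/3\}$ to a function $u_\infty$ whose graph has $B=\Id/R_\infty$. On the development of this graph, $x-R_\infty N$ is constant. This point is fixed by the holonomy, so it lies on the axis. Thus $u_\infty=\tau_0\pm\sqrt{R_\infty^2+r^2}$, with the sign of $R_\infty$. We extend $u_\infty$ by this formula.

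Replace $u_n$ by $\beta u_n+(1-\beta)u_\infty$, where $\beta(r)$ is a fixed cut-off function equal to $0$ for $r\leq\delta/3$ and to $1$ for $r\geq2\delta/3$. For large $n$ this is a spacelike graph in the singular model $\mass{\theta_i}$. On it, $B$ is definite with the sign of $R_\infty$.

\medskip\noindent\underline{Step 3: surgery at a BTZ line.}

By Lemma \ref{lem:noncollapse}, we can fix a cusp neighborhood $\C\subset S_0$ such that the annuli $\Phi_n(\C)$ avoid the graphs around the bodies. We can also fix a horocycle in $\C$ whose images $c_n$ have length at most $1$ and lie at distance more than $10$ from $\partial\Phi_n(\C)$. These curves stay at bounded distance from $x_n$. By Lemma \ref{lem:ends}, the holonomy $\gamma_n$ of $c_n$ is parabolic and has a line of fixed points.

Develop the universal cover of $\Phi_n(\C)$ so that a point of $c_n$ and its normal do not depend on $n$. By \eqref{eq:umbilic}, the balls of radius $9$ around this point converge smoothly to a ball in a hyperboloid with $B=\Id/R_\infty$. The $\gamma_n$ converge to an isometry $\gamma$ which preserves this hyperboloid. It is not the identity: otherwise there would be arbitrarily short essential loops of $\Phi_n(\C)$ through the base point, contrary to Lemma \ref{lem:disc}. So $\gamma$ is parabolic and fixes the center of the hyperboloid. After conjugation by isometries tending to the identity, we may assume $\gamma_n=\gamma$.

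Let $r$ be the $\gamma$-invariant affine function which vanishes on the fixed line of $\gamma$, normalized so that the quotient of $\{r\neq0\}$ by $\gamma$ carries the coordinates $(\tau,r,\varphi)$ and the metric of $\mass0$. The hyperboloid is the graph of $u_\infty=\tau_0+(R_\infty^2+r^2)/2r$, where $r$ has the sign of $R_\infty$. The horocycle through the base point closes up inside the ball of radius $2$. So for large $n$, the annulus $\Phi_n(\C)$ contains the graph of a function $u_n$ over a fixed annulus $\{r_1\leq r\leq r_2\}$, and $u_n\to u_\infty$ smoothly.

Let $E_n$ be the end of $\hS_n$ bounded by the circle $\{r=r_2\}$. The function $r$ is well defined on $E_n$. It has no critical point, because its gradient in $\mass{}$ is null. Far out it is the coordinate of a spear, so it is positive there and tends to $0$, by Lemma \ref{lem:ends}. Having no interior extremum, $r$ must satisfy $0<r\leq r_2$ on $E_n$. In particular $R_\infty>0$.

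The map $(r,\varphi)$ from $E_n$ to $\{0<r\leq r_2\}$ is proper. It is a local diffeomorphism, since $\partial_\tau$ is null, and it is injective on the boundary. So it is a diffeomorphism, and $E_n$ is a complete graph. As in Step 2, we pass from $u_n$ to the cap $u_\infty$ across $\{r_1\leq r\leq r_2\}$, keeping $B>0$.

\medskip\noindent\underline{Step 4: conclusion.}

By Lemma \ref{lem:noncollapse}(iii), the ends $E_n$ contain $\Phi_n(\C_l)$ for some fixed $l$. The unmodified part of $\hS_n$ therefore lies in $\Omega_n(R)$ for a fixed $R$, where \eqref{eq:umbilic} applies.

Fix $n$ large and undo the rescaling. The surface $S_{t_n}$ is a spacelike Cauchy-surface of $M^*$. By Lemma \ref{lem:surgery}, so is the modified surface. If $R_\infty>0$ it is standard. If $R_\infty<0$, there is no BTZ line by Step 3, and the surface is standard after time reversal. \qed

\section{Manifolds which are not convex}\label{sec:example}

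\begin{lem}\label{lem:lifetime}
A past-convex manifold contains no future timelike ray of infinite length. In particular, $\M^+_{g,\theta}$ and $\M^-_{g,\theta}$ are disjoint.
\end{lem}

\begin{proof}
This is Hawking's focusing argument. Let $S$ be standard for the reversed time-orientation. It is compact, so $B\leq-c\,\Id$ for some $c>0$. Let $p\in I^+(S)$ be a regular point, and take a longest causal curve from $S$ to $p$.

In a chart $\RR\times C_\alpha$, this curve projects to a locally shortest path traversed at constant speed. Such a path cannot cross the apex, since $\alpha<2\pi$. The curve cannot start on a particle either, since $S$ is orthogonal to the particles. It is thus a regular geodesic normal to $S$, with no focal point before $p$. Its length is at most $1/c$. The last claim follows from \eqref{eq:future}.
\end{proof}

The following surgery is due to Bonsante and Seppi \cite{BS}. We check that it applies whenever \eqref{eq:star} fails, BTZ lines being allowed.

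\begin{prop}\label{prop:example}
If $\theta_1+\theta_2>2\pi$, then $\M_{g,\theta}$ contains a manifold which is not convex.
\end{prop}

\begin{proof}
Put $\alpha=\theta_1+\theta_2-2\pi\in(0,2\pi)$. Cut off the tip of a Euclidean sector of angle $\alpha/2$ along a short segment $e$, so that the remaining region has angles $\theta_1/2$ and $\theta_2/2$. Its double $Q$ is a flat plane with two cone points of angles $\theta_1,\theta_2$, joined by $e$. It coincides with $C_\alpha$ for $r\geq1/2$.

The angles $(\alpha,\theta_3,\dots,\theta_s)$ have the same singular Euler characteristic as $\theta$. Let $h$ be a hyperbolic metric of genus $g$ with these angles, and consider $-\dd T^2+T^2h$. Near the particle of angle $\alpha$ we have $T=\sqrt{\tau^2-r^2}$. For large $T$, this chart contains $\{r\leq2\}$. Replace $T$ there by $T'=\sqrt{\tau^2-k(r)^2}$, where $k=0$ on $[0,1]$ and $k=r$ for $r\geq2$. The gradient of $T'$ is timelike on $\{T'>T_1\}$ if $T_1$ is large.

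In this region, replace the base $\{r\leq1\}\subset C_\alpha$ of the vertical cylinder by the corresponding part of $Q$. The result $M'$ has Cauchy time function $T'$, and the ends of its level sets are caps. By Corollary \ref{cor:realize}, $M'$ embeds in some $M\in\M_{g,\theta}$.

This manifold contains the flat timelike strip $e\times[T_1+1,+\infty)$, so it is not past-convex by Lemma \ref{lem:lifetime}. Suppose it has a standard surface. A distant parallel surface would cut the strip along the graph of a function $u$ on $e$. Since $B>0$, we would have $u''>0$. Since caps are orthogonal to the particles, $u'$ would vanish at both ends of $e$. This is a contradiction.
\end{proof}

\section{Proof of Theorem 1}

\setcounter{theo}{0}
\begin{theo}
Let $\theta\in[0,2\pi)^s$ with $\chi_\theta<0$. Every element of $\M_{g,\theta}$ is convex if and only if $\theta_i+\theta_j\leq2\pi$ for all $i\neq j$. In that case $\M_{g,\theta}$ is in canonical bijection with $T\T_{g,s}$ if some $\theta_i$ vanishes, and with two copies of $T\T_{g,s}$, exchanged by time reversal, otherwise.
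\end{theo}

\begin{proof}
Necessity is Proposition \ref{prop:example}. Conversely, \eqref{eq:star} says that $m_i+m_j\geq2\pi$ for $i\neq j$, so no cluster can exist. By Theorem \ref{theo:cluster} and Lemma \ref{lem:lifetime},
$$\M_{g,\theta}=\M^+_{g,\theta}\sqcup\M^-_{g,\theta}.$$
The first set is $T\T_{g,s}$ by Theorem \ref{theo:param}. The second is empty if some $\theta_i$ vanishes, and is the image of the first under time reversal otherwise.
\end{proof}

\begin{remark}
For $\theta\in(0,\pi)^s$, Chen and Tamburelli \cite{CT} foliate convex flat spacetimes by surfaces of constant mean curvature, and by surfaces of constant Gauss curvature. By Theorem \ref{theo:main}, these foliations exist in every element of $\M_{g,\theta}$.
\end{remark}

\begin{remark}
When \eqref{eq:star} fails, Theorems \ref{theo:param} and \ref{theo:cluster} still apply to all manifolds with no cluster. We do not classify the non-convex manifolds, and we do not treat angles larger than $2\pi$.
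\end{remark}

\end{document}
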